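\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{^{\mathsf T}}

\title{Tight Zarankiewicz bounds for pivot-minors and vertex-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pivot-minors and vertex-minors are the counterparts of graph minors for dense graphs. We study how many edges a $K_{s,s}$-free graph can have if it excludes a fixed graph $H$ in one of these orders. For vertex-minors, the known bounds on the average degree are polynomial in $s$, with an exponent that grows with $H$. For pivot-minors, Campbell, Davies and Hickingbotham showed that the average degree is bounded when $H$ is bipartite, assuming an announced structure theorem for binary matroids.

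We determine the order of magnitude in both cases. For every bipartite graph $H$, every $K_{s,s}$-free graph with no $H$ pivot-minor has average degree $O_H(s)$, and the same holds for vertex-minors and every graph $H$. The proof does not use matroid structure theory. Along the way we show that $K_{s,s}$-free graphs of large average degree contain induced odd subdivisions of every bipartite graph.
\end{abstract}

\section{Introduction}

The Zarankiewicz problem asks for the maximum number of edges in an $n$-vertex graph with no copy of $K_{s,s}$. The answer is superlinear in $n$ for every $s\ge2$, but in many structured classes it drops to $O(n)$. A hereditary class is \emph{degree-bounded} if there is a function $f$ such that its $K_{s,s}$-free members have average degree at most $f(s)$; see the survey of Du and McCarty \cite{DM}. K\"uhn and Osthus \cite{KO} proved that excluding the induced subdivisions of a fixed graph gives such a class. Gir\~ao and Hunter \cite{GH} and Bourneuf, Buci\'c, Cook and Davies \cite{BBCD} showed that $f$ can be taken to be a polynomial. The best one can hope for is a linear function, and this is attained, for example, by circle graphs \cite{FP} and by graphs of bounded rank-width \cite{GW}.

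Both examples are closed under vertex-minors. \emph{Local complementation} at a vertex replaces the graph induced on its neighbourhood by the complement, and \emph{pivoting} on an edge $uv$ means complementing locally at $u$, then at $v$, and then at $u$ again. A \emph{vertex-minor} is obtained by local complementations and vertex deletions, and a \emph{pivot-minor} by pivots and vertex deletions. These notions come from the work of Bouchet \cite{Bou} and Oum \cite{Oum}. Pivot-minors give the more general theory. Every vertex-minor-closed class is closed under pivot-minors, and pivot-minors of bipartite graphs encode minors of binary matroids, hence also minors of graphs.

A subdivision of $H$ has $H$ as a vertex-minor. The results above therefore show that every proper vertex-minor-closed class is degree-bounded, with a polynomial whose degree depends on the class. This argument fails for pivot-minors. The method of K\"uhn and Osthus finds induced $1$-subdivisions, and these encode only graphic matroids and their duals. Campbell, Davies and Hickingbotham \cite{CDH} nevertheless showed that excluding a bipartite pivot-minor gives a degree-bounded class, relying on the structure theorem for binary matroids announced by Geelen, Gerards and Whittle. This leaves the following problem, which for vertex-minors we believe goes back to McCarty (see \cite{DM}).

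\begin{quote}
\emph{Is the average degree of a $K_{s,s}$-free graph with an excluded vertex-minor, or an excluded bipartite pivot-minor, at most linear in $s$?}
\end{quote}

We show that it is.

\begin{theorem}\label{thm:main}
For every bipartite graph $H$ there is a constant $C$ such that, for all $s\geq1$, every $K_{s,s}$-free graph with average degree at least $Cs$ contains $H$ as a pivot-minor.
\end{theorem}

Every graph is a vertex-minor of its $1$-subdivision, which is bipartite. This gives the second half of the answer.

\begin{corollary}
For every graph $H$ there is a constant $C$ such that, for all $s\geq1$, every $K_{s,s}$-free graph with average degree at least $Cs$ contains $H$ as a vertex-minor.
\end{corollary}

Theorem~\ref{thm:main} is best possible in two ways. Pivot-minors of bipartite graphs are bipartite, so no bound holds for any other $H$. Moreover, $K_{2s-1}$ is $K_{s,s}$-free and all its pivot-minors are complete, so the dependence on $s$ cannot be improved.

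The proof combines two results which may be of independent interest. An \emph{odd subdivision} of $H$ is obtained by replacing every edge by a path of odd length at least $3$. The first result adds parity to the theorem of K\"uhn and Osthus.

\begin{theorem}\label{thm:odd}
For every bipartite graph $H$ and every $s$, every $K_{s,s}$-free graph of sufficiently large average degree contains an induced odd subdivision of $H$.
\end{theorem}

The second result concerns dense graphs. Davies \cite{Dav} proved that a graph with an excluded pivot-minor has two sets of linear size that are either complete or anticomplete to each other. When the excluded graph is bipartite, we show that positive density forces the complete outcome.

\begin{theorem}\label{thm:dense}
For every bipartite graph $H$ and every $c>0$ there is $\delta>0$ such that every $n$-vertex graph with at least $cn^2$ edges and no $H$ pivot-minor contains $K_{s,s}$ for some $s\geq\delta n$.
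\end{theorem}

Our approach comes from the recent work of Hunter, Milojevi\'c, Morawski and Sudakov \cite{HMMS} on induced subdivisions. We use their dichotomy between very unbalanced and nearly regular graphs for Theorem~\ref{thm:odd}. For Theorem~\ref{thm:dense} we follow their strategy of building an induced structure directly in an expander, discarding the neighbourhood of each piece once it is placed.

\medskip
\noindent\textbf{Notation.}
The terms $C_4$-free and $K_{s,s}$-free refer to subgraphs that need not be induced. The \emph{$r$-subdivision} of a graph replaces every edge by a path with $r$ internal vertices. Two disjoint sets are \emph{anticomplete} if no edge joins them. A set $Y$ \emph{covers} a set $X$ disjoint from it if every vertex of $X$ has a neighbour in $Y$. We identify a graph $G$ with its adjacency matrix over $\F$, and write $G_{PQ}$ for the submatrix with rows $P$ and columns $Q$. For vectors $a,b$ we put $a\wedge b=ab\tr+ba\tr$. The class of graphs with no $H$ pivot-minor is denoted by $\mathcal G_H$.

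\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:outline} outlines the argument, and Section~\ref{sec:pivots} collects the linear algebra. Section~\ref{sec:sparse} treats $C_4$-free graphs and Section~\ref{sec:expanders} treats expanders. We deduce the main results in Section~\ref{sec:proofs} and finish with some questions in Section~\ref{sec:remarks}.

\section{Proof outline}\label{sec:outline}

Let $G\in\mathcal G_H$ have average degree $d$. By a theorem of Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST}, $G$ has either an induced $C_4$-free subgraph of large average degree or a dense subgraph on $d$ vertices. Theorem~\ref{thm:odd} rules out the first option, and Theorem~\ref{thm:dense} turns the second into a complete bipartite graph of size $\Omega(d)$.

\medskip
\noindent\textbf{The $C_4$-free case.}
In both cases of the dichotomy, subsampling gives an induced copy of the incidence graph of a linear hypergraph of large average degree. To get odd paths we need branch vertices on both sides of this graph. We use a matching of hyperedges on one side and a sparse set of high-degree vertices on the other. This produces an induced $2$-subdivision of a bipartite graph of large average degree.

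\medskip
\noindent\textbf{From a dense graph to an expander.}
A dense graph in $\mathcal G_H$ has two sets of linear size with almost all edges between them. Complementing these edges gives a sparse graph $\Gamma$. If $G$ has no large complete bipartite subgraph, then any two sets of linear size on opposite sides of $\Gamma$ are adjacent. The matrices $G$ and $\Gamma$ differ by a matrix of rank two. So it suffices to show that $\Gamma$ has $2^{\Omega(N^2)}$ different pivot-minors on some set of $O(N)$ vertices.

\medskip
\noindent\textbf{Embedding in the expander.}
We grow many pairwise anticomplete connected sets, each with a neighbourhood of linear size on both sides. By Ramsey's theorem, these neighbourhoods are either private on one side or shared on both sides. In the first case we find an induced odd subdivision. In the second case we cannot keep a path away from the other branch vertices. However, the unwanted edges follow a triangular pattern, and this still lets us create many different pivot-minors.

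\section{Pivots and quotients}\label{sec:pivots}

Let $P,Q\subseteq V(G)$ be disjoint, with $G_{PP}$ invertible. The matrix
\[
G_{QQ}+G_{QP}G_{PP}^{-1}G_{PQ}
\]
is symmetric with zero diagonal. We call the corresponding graph the \emph{quotient} of $G$ on $Q$ obtained by \emph{eliminating} $P$. Eliminating two sets in succession is the same as eliminating their union. Eliminating the ends of an edge is the same as pivoting on that edge and deleting its ends. By induction on $|P|$, every quotient is therefore a pivot-minor.

We will mostly eliminate paths. Let $c(w)\in\F^Q$ be the indicator vector of $N(w)\cap Q$. For an induced path $P=w_1\dots w_r$ disjoint from $Q$, put
\[
\sigma(P)=\sum_{i\text{ odd}}c(w_i),\qquad
\Phi(P)=\sum_{\substack{i<j\\ i\text{ odd},\ j\text{ even}}}c(w_i)\wedge c(w_j).
\]

\begin{lemma}\label{lem:paths}
If $r$ is even, eliminating $V(P)$ adds $\Phi(P)$ to $G_{QQ}$. If $r$ is odd, eliminating $w_1,\dots,w_{r-1}$ adds $\Phi(P)$ to $G_{QQ}$ and changes the neighbourhood of $w_r$ in $Q$ to $\sigma(P)$. For pairwise anticomplete paths these effects add up, and the remaining end vertices stay pairwise non-adjacent.
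\end{lemma}
\begin{proof}
The matrix of a path with an even number of vertices is invertible. For $i<j$, the $(i,j)$ entry of its inverse is $1$ exactly when $i$ is odd and $j$ is even. This gives the first two statements. The last holds because the eliminated matrix is block diagonal.
\end{proof}

\begin{definition}
A graph is \emph{$N$-rich} if it has at least $2^{N^2}$ distinct quotients on some set of at most $3N$ vertices.
\end{definition}

In an odd subdivision, eliminating the interior of a path creates the corresponding edge and changes nothing else. So an induced odd subdivision of $H$ yields $H$ as a pivot-minor, and an induced odd subdivision of $K_{N,N}$ makes a graph $N$-rich. Richness has the advantage that it can be ruled out by counting, even after a change of small rank. For this we need the following known facts.

\begin{theorem}\label{thm:vc}
Let $\mathcal G$ be a hereditary class which omits some bipartite graph, some split graph and the complement of some bipartite graph.
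\begin{enumerate}
\item The number of graphs in $\mathcal G$ on a given set of $n$ vertices is $2^{o(n^2)}$.
\item For every $\eta>0$ there is $K$ such that every sufficiently large graph in $\mathcal G$ has an equitable partition into at least $1/\eta$ and at most $K$ parts, in which all but an $\eta$-fraction of the pairs of parts have density at most $\eta$ or at least $1-\eta$.
\end{enumerate}
\end{theorem}

The first part is due to Alekseev \cite{Ale} and to Bollob\'as and Thomason \cite{BT}. For the second, such a class has bounded VC-dimension \cite{BLLPT}, so the regularity lemma of \cite{LS,FPS} applies.

\begin{lemma}\label{lem:notrich}
Let $H$ be bipartite. Then $\mathcal G_H$ satisfies the hypothesis of Theorem~\ref{thm:vc}. Moreover, there is $N$ such that if $G\in\mathcal G_H$, and $\Gamma$ is a graph on $V(G)$ with $\operatorname{rank}(G+\Gamma)\leq2$, then $\Gamma$ is not $N$-rich.
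\end{lemma}
\begin{proof}
Given a graph $F$ on $Q=V(H)$, take its edge--vertex incidence matrix. Add a row with a single $1$ for each vertex of odd degree, and a zero row if needed to make the number of rows even. The resulting matrix $D$ has even column sums, and $D\tr D=F$. Let $P$ be a clique indexed by the rows, joined to $Q$ according to $D$. Its matrix $J+I$, where $J$ is the all-ones matrix, is its own inverse. So eliminating $P$ adds $D\tr(J+I)D=F$ to the graph on $Q$. Taking $Q$ independent and $F=H$ gives a split graph outside $\mathcal G_H$. Taking $Q$ complete and $F=\overline H$ gives the complement of a bipartite graph outside $\mathcal G_H$. Together with $H$ itself, this proves the first claim.

Now let $P$ be any set with $\Gamma_{PP}$ invertible. Then $G_{PP}$ has nullity at most $2$. Since it is symmetric, it has an invertible principal submatrix $G_{P'P'}$ with $|P\setminus P'|\leq2$. Let $Z$ be the inverse of $G_{P'P'}$, padded with zeros to a $P\times P$ matrix. The rows of $G_{PP}Z+I$ indexed by $P'$ vanish. Hence $\Gamma_{PP}Z+I$, and so also $Z+\Gamma_{PP}^{-1}$, has rank at most $4$. It follows that for any $Q$ disjoint from $P$, the quotients
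\[
\Gamma_{QQ}+\Gamma_{QP}\Gamma_{PP}^{-1}\Gamma_{PQ}
\qquad\text{and}\qquad
G_{QQ}+G_{QP}ZG_{PQ}
\]
differ by a matrix of rank at most $10$. The second quotient lies in $\mathcal G_H$, and there are at most $2^{20|Q|}$ matrices of rank at most $10$. So $\Gamma$ has $2^{o(N^2)}$ quotients on any set of at most $3N$ vertices.
\end{proof}

\section{Graphs without four-cycles}\label{sec:sparse}

\subsection{Dichotomy}

We start with a version of the dichotomy in \cite[Lemma 3.1]{HMMS}, which is credited there to Gir\~ao and has precursors in \cite{GH,BBCD}. We can afford logarithmic losses, so we include a short proof.

\begin{lemma}\label{lem:dichotomy}
Fix $k$ and let $d$ be sufficiently large. Let $G$ have average degree $d$, and suppose that no subgraph has larger average degree. Then one of the following holds.
\begin{enumerate}
\item There are disjoint non-empty sets $A,B$ with $|A|\geq d^{k+3}|B|$ such that every vertex of $A$ has degree at most $2d$ and has at least $2k$ neighbours in $B$.
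\item Some induced subgraph has average degree at least $d/\log^2d$ and maximum degree at most $d\log^2d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=|V(G)|$, and note that the minimum degree is at least $d/2$. Let $B$ be the set of vertices of degree at least $4d^{k+4}$, so $|B|\leq n/(4d^{k+3})$. At least $n/2$ vertices have degree at most $2d$. If $n/4$ of them have $2k$ neighbours in $B$, the first alternative holds. Otherwise they include a set $A$ of at least $n/4$ vertices, each with at least $d/4$ neighbours outside $B$.

Split $V(G)\setminus B$ into $\lambda=O(\log d)$ classes, each consisting of the vertices with degree in $[\Delta,2\Delta)$ for some $\Delta\geq d/2$. For one class $W$ there are at least $nd/(16\lambda)$ adjacent pairs in $A\times W$. We have $|W|\leq nd/\Delta$ and $e(G[W])\leq d|W|/2$. So the vertices with more than $100\lambda d$ neighbours in $W$ account for at most $nd/(50\lambda)$ of these pairs. Remove them from $W$. At least $nd/(25\lambda)$ pairs remain.

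Let $A'$ contain each vertex of $A$ independently with probability $p=d/(2\Delta)$. Let $W'$ be the set of vertices of $W$ with at most $3d$ neighbours in $A'$. By Markov's inequality, each of our pairs lies in $A'\times W'$ with probability at least $p/2$. Thus $G[A'\cup W']$ has in expectation at least $pnd/(100\lambda)$ edges and at most $3pn$ vertices. Some outcome has average degree $\Omega(d/\lambda)$, and the maximum degree is always $O(\lambda d)$.
\end{proof}

Both alternatives lead to the same structure. In the unbalanced case we subsample as in \cite{KO,HMMS}. In the nearly regular case we sample at a rate well below $1/d$, so that vertices with $k$ sampled neighbours are rarely adjacent.

\begin{lemma}\label{lem:hypergraph}
Let $k\geq3$ and $D\geq1$. Every $C_4$-free graph of sufficiently large average degree contains disjoint non-empty independent sets $A',B'$ such that $|A'|\geq D|B'|$ and every vertex of $A'$ has exactly $k$ neighbours in $B'$.
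\end{lemma}
\begin{proof}
Pass to an induced subgraph of maximum average degree $d$ and apply Lemma~\ref{lem:dichotomy}. Since there is no $C_4$, every neighbourhood induces a graph of maximum degree at most one.

\medskip
\noindent\textbf{Case 1: the first alternative holds.}
For each $a\in A$ fix an independent set $T(a)\subseteq N(a)\cap B$ of size $k$. Order the vertices so that each has at most $d$ later neighbours, and sample them independently with probability $p=1/(10kd)$. Call $a\in A$ \emph{good} if all of $\{a\}\cup T(a)$ is sampled, and no other sampled vertex is a neighbour of $a$ or a later neighbour of a vertex of $T(a)$. This has probability at least $p^{k+1}(1-(k+2)dp)\geq p^{k+1}/2$.

Let $A'$ be the set of good vertices and let $B'=\bigcup_{a\in A'}T(a)$. Both sets are independent, and $N(a)\cap B'=T(a)$ for $a\in A'$. For some outcome, $|A'|\geq p^{k+1}d^{k+3}|B|/2\geq D|B|$.

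\medskip
\noindent\textbf{Case 2: the second alternative holds.}
We work in the given subgraph, and write $n$ for its order and $\bar d$ for its average degree. Put $\Delta=d\log^2d$, $q=\Delta^{-2/(2k-1)}$ and $p=q/\Delta$. Sample the vertices independently with probability $p$. Consider pairs $(a,T)$, where $T\subseteq N(a)$ is an independent set of size $k$. By convexity there are at least $n(\bar d/2k)^k$ of them. Call $(a,T)$ \emph{good} if $T$ is sampled, no other vertex of $N(a)\cup N(T)$ is sampled, and no neighbour of $a$ has $k$ or more sampled neighbours.

Condition on $T$ being sampled. The second requirement fails with probability at most $(k+1)q$. At most $k$ neighbours of $a$ have a neighbour in $T$, and each of them has only one. So the third requirement fails with probability at most $kq^{k-1}+\Delta q^k$. Both bounds tend to zero as $d$ grows. The expected number of good pairs is therefore at least $nq^k/(\log d)^{O(1)}$, while the expected number of sampled vertices is $nq/\Delta$. Since $\Delta q^{k-1}=\Delta^{1/(2k-1)}$, some outcome has more than $D$ times as many good pairs as sampled vertices.

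Each vertex $a$ is the first entry of at most one good pair. Let $A'$ consist of these vertices and let $B'$ be the union of the corresponding sets $T$. The definition of a good pair gives all the required properties.
\end{proof}

\subsection{Finding odd subdivisions}

We now pass to an auxiliary graph in which the subdivision need not be induced. Its edges correspond to paths of length three, so parities are preserved.

\begin{lemma}\label{lem:twosub}
Let $k\geq3$. Every $C_4$-free graph of sufficiently large average degree contains an induced $2$-subdivision of a bipartite graph of average degree at least $k-1$.
\end{lemma}
\begin{proof}
Let $p=4^{-k}/(32k^2)$, let $\mu$ be large in terms of $k$, and apply Lemma~\ref{lem:hypergraph} with $D=2\mu$. We regard $A'$ as the edge set of a $k$-uniform hypergraph on $B'$. Two hyperedges share at most one vertex. Order $B'$ by non-decreasing degree in the hypergraph, and call the last vertex of a hyperedge its \emph{top}.

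For each $b\in B'$, the hyperedges that contain $b$ and have top different from $b$ have distinct tops. Mark the $\mu$ of them with the latest tops, or all of them if there are fewer. At least half of all hyperedges stay unmarked.

For a power of two $\Delta$, let $V_\Delta$ be the set of vertices of degree at least $\Delta$. Then $\sum_\Delta\Delta|V_\Delta|\leq2k|A'|$. So there is a $\Delta$ with $V_\Delta\neq\varnothing$ for which at least $\Delta|V_\Delta|/(4k)$ unmarked hyperedges have a top of degree in $[\Delta,2\Delta)$. Each of these meets at most $2k\Delta$ hyperedges, including itself. Hence they contain a matching $\mathcal M$ of size at least $|V_\Delta|/(8k^2)$. Every non-top vertex $b$ of a member of $\mathcal M$ lies in $\mu$ marked hyperedges with distinct tops in $V_\Delta\setminus\{b\}$.

Colour the vertices of $B'$ independently. Each vertex is red with probability $1/2$, each vertex of $V_\Delta$ is blue with probability $p$, and the remaining vertices are white. A \emph{centre} is a member of $\mathcal M$ whose top is white and whose other vertices are red. A \emph{link} is a hyperedge with a blue top, one red vertex and $k-2$ white vertices. Call a centre \emph{good} if each of its red vertices lies in at least $k$ links.

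Each $e\in\mathcal M$ is a centre with probability at least $4^{-k}$. Given this, the $\mu$ marked hyperedges above at a red vertex of $e$ are links independently, each with probability at least $4^{-k}p$. So $e$ is then good with probability at least $1/2$. The expected number of good centres is thus at least $2p|V_\Delta|$, and we fix an outcome with more good centres than blue vertices.

For each good centre, greedily choose one link at each of its $k-1$ red vertices, so that these links have distinct tops. Take the good centres, their red vertices, the chosen links and the blue vertices. In the original graph they induce the $2$-subdivision of a bipartite graph between the good centres and the blue vertices. Every good centre has degree $k-1$ in this graph, so its average degree is at least $k-1$.
\end{proof}

\begin{lemma}\label{lem:c4}
Every $C_4$-free graph of sufficiently large average degree in terms of $N$ contains an induced odd subdivision of $K_{N,N}$.
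\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:twosub} with $k=48N^2+1$. By Mader's theorem \cite{Mad}, the resulting bipartite graph has a $12N^2$-connected subgraph $F$. Choose $N$ branch vertices on each side of $F$, and $N$ neighbours for each of them, with all these vertices distinct. After the branch vertices are deleted, the graph is still $10N^2$-connected. By a theorem of Thomas and Wollan \cite{TW}, any $N^2$ disjoint pairs of vertices in it can be joined by disjoint paths. This gives a subdivision of $K_{N,N}$ in $F$ whose paths all have odd length. Its $2$-subdivision is an odd subdivision, and it is induced in the original graph.
\end{proof}

\section{Expanders}\label{sec:expanders}

In this section we show that sparse graphs with strong expansion between two sides are rich.

\begin{lemma}\label{lem:expander}
For every $N$ there are $M$ and $\eps>0$ such that the following holds. Let the vertices of $\Gamma$ be partitioned into parts $A_1,\dots,A_M,B_1,\dots,B_M$ of size $n\geq1$, and call $A=\bigcup A_i$ and $B=\bigcup B_i$ the two sides. Suppose that
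\begin{enumerate}
\item distinct parts on the same side are anticomplete,
\item the maximum degree of $\Gamma$ is at most $\eps n$, and
\item any two sets of size at least $\eps n$ on opposite sides are joined by an edge.
\end{enumerate}
Then $\Gamma$ is $N$-rich.
\end{lemma}

Fix such a graph $\Gamma$, and note that $\eps n\geq1$. The proof has a bounded number of steps, where \emph{bounded} means in terms of $N$. Each step replaces some sets by subsets of at least a constant proportion. We call a set \emph{large} if it has size $\Omega_N(n)$, with the implicit constant independent of $\eps$, and we choose $\eps$ last. Thus a large set stays large when we delete the closed neighbourhoods of boundedly many vertices. Also, a set of at least $\eps n$ vertices on one side covers all but at most $\eps n$ vertices of the other side.

\subsection{Growing connected sets}

We will often use the following operation. Let $X_1,\dots,X_r$ be large sets, and let $Y$ be an ordered set, disjoint from them, which covers at least a quarter of one of them. Let $Y'$ be the shortest initial segment of $Y$ which covers at least a quarter of some $X_j$. By the degree bound, $Y'$ covers at most half of every $X_i$. Replace $X_j$ by its covered part, and every other $X_i$ by its uncovered part. All these sets remain large. We call this \emph{growing $Y$ against} $X_1,\dots,X_r$, and say that $Y'$ \emph{captures} $X_j$. Stopping rules of this kind are standard in the study of pure pairs \cite{LPSS,CSSS}.

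\begin{lemma}\label{lem:grow}
Let $m$ be bounded and let $M=3m$. There are pairwise anticomplete connected sets $Y_1,\dots,Y_m$, large sets $X_i\subseteq A$ and $X_i'\subseteq B$ for $i\in[m]$, and $m$ further large sets on each side, called spare sets, with the following properties.
\begin{enumerate}
\item The $4m$ large sets lie in distinct parts and are disjoint from all the $Y_i$.
\item Each $Y_i$ covers $X_i$ and $X_i'$. It is anticomplete to the spare sets and to $X_j,X_j'$ for $j>i$.
\item For $j<i$, each of $X_j,X_j'$ is either covered by $Y_i$ or anticomplete to it.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct the $Y_i$ in order, using two parts on each side in every step. In each unused part we keep a large \emph{available} set which is anticomplete to the connected sets found so far.

In step $i$, take available sets $A^*\subseteq A$ and $B^*\subseteq B$. Some component of $\Gamma[A^*\cup B^*]$ has at least $\eps n$ vertices on one side. Otherwise, a minimal union of components with at least $\eps n$ vertices on one side would have fewer than $2\eps n$ on each side, contradicting expansion. Order such a component so that all initial segments are connected, and grow it against all the other available sets. We get a connected set $Y$ which captures a set $U$. By symmetry, assume that $U\subseteq A$.

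Split $U$ into two large sets $U_1$ and $X_i$. Grow $U_1$ against the remaining available sets in $B$. We get $U_1'\subseteq U_1$ which captures a set $X_i'$. Put $Y_i=Y\cup U_1'$. This set is connected and covers $X_i$ and $X_i'$. It is anticomplete to the remaining available sets, because $U_1'$ has no neighbours in other parts of $A$. Finally, for $j<i$, replace each of $X_j,X_j'$ by the larger of its subsets covered and not covered by $Y_i$.
\end{proof}

\subsection{Private neighbourhoods}

Suppose first that many of the connected sets have private neighbourhoods on one side. We join every two of them by a short path, and only then choose the branch vertices. This way we know the parities of the connecting paths in advance and can correct them.

\begin{lemma}\label{lem:private}
Let $m$ be a sufficiently large constant in terms of $N$, and let $Y_1,\dots,Y_m$ be pairwise anticomplete connected sets. Let $X_1,\dots,X_m\subseteq A$ and $W_1,\dots,W_m\subseteq B$ be large sets in distinct parts, disjoint from all the $Y_i$. Suppose that each $Y_i$ covers $X_i$ and is anticomplete to the other $2m-1$ large sets. Then $\Gamma$ contains an induced odd subdivision of $K_{N,N}$.
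\end{lemma}
\begin{proof}
For each pair $i<j$ in turn, choose $b_{ij}\in W_1$ with neighbours $x_{ij}\in X_i$ and $x_{ji}\in X_j$. Then delete the closed neighbourhoods of these three vertices from all the large sets.

For every remaining $x\in X_i$ and every $j\neq i$, fix an induced path from $x$ to $x_{ij}$ with interior in $Y_i$. Shrink the sets $X_i$ so that the parity of its length depends only on $(i,j)$. For $x\in X_i$ and $x'\in X_j$, two of these paths and $b_{ij}$ form an induced path from $x$ to $x'$, which we call their \emph{route}. Routes for disjoint pairs of indices are anticomplete. By Ramsey's theorem we may pass to many indices for which the lengths of all routes have the same parity.

We use two kinds of induced trees with $N$ leaves. A \emph{star} has its centre in some $W_i$ and its leaves in distinct sets $X_j$. A \emph{spider} is the $1$-subdivision of $K_{1,N}$, with its centre and leaves in distinct sets $X_j$ and its other vertices in the sets $W_i$. By expansion, any $N$ indices support a star. We claim that any $2^N$ indices support a spider. The argument is a doubling process of the kind used in \cite{LPSS}.

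Initially all the sets $X_i,W_i$ with these indices are \emph{live}. Each live $X_i$ owns some \emph{legs}, initially none. A leg is a pair $(U,W)$ such that $U$ covers $W$ and $W$ covers the owner. Apart from these two adjacencies for each leg, the live sets and the sets in the legs will be pairwise anticomplete.

While at least two sets $X_i$ are live, take one with the fewest legs and discard its legs. Grow it against the live sets $W_j$, obtaining $U\subseteq X_i$ which captures some $W_j$. Then grow this $W_j$ against the other live sets $X_\ell$, obtaining $W\subseteq W_j$ which captures some $X_\ell$. Give the leg $(U,W)$ to $X_\ell$, and declare $X_i$ and $W_j$ no longer live. This preserves the stated properties. It also does not decrease the sum of $2^{\text{number of legs}}$ over the live sets $X_\ell$. The sum starts at $2^N$, so the last live set has at least $N$ legs. Pick a vertex in it. For $N$ of its legs $(U,W)$, pick a neighbour in $W$ and then a neighbour of that vertex in $U$. This gives a spider and proves the claim.

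If the routes are odd, choose $2N$ stars. If they are even, choose $N$ stars and $N$ spiders. We choose them one at a time on disjoint groups of indices, deleting the closed neighbourhood of each tree before choosing the next. Join each of the first $N$ trees to each of the last $N$ trees by the route between two unused leaves. No route uses the index of the centre of a spider, so the result is an induced subdivision of $K_{N,N}$. Each of its paths is a route with two extra edges in the first case and three in the second, so it is odd.
\end{proof}

\subsection{Shared neighbourhoods}

In the remaining case, many connected sets cover the same two large sets. This resembles the multicovers of Chudnovsky, Scott and Seymour \cite{CSS}. A path through one of the connected sets may now be adjacent to many branch vertices. We therefore compare the effect of eliminating a path with the effect of eliminating the same path without its last two vertices.

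\begin{lemma}\label{lem:shared}
Let $m$ be a sufficiently large constant in terms of $N$. Suppose that $m$ pairwise anticomplete connected sets each cover the large sets $X\subseteq A$ and $X'\subseteq B$. Then $\Gamma$ is $N$-rich.
\end{lemma}
\begin{proof}
Put $\ell=N^2+1$ and $k_1=2N^2\ell+N$. Let $k$ be large in terms of $k_1$, and let $m$ be large in terms of $k$.

Order each connected set $Y$ so that its initial segments are connected. For $x\in X\cup X'$, let $y(x)$ be the first neighbour of $x$ in $Y$. Grow each $Y$ in turn against $X,X'$, but keep the whole of $Y$. Afterwards, in each $Y$ the first neighbours of one of $X,X'$ all come strictly before those of the other. Discarding at most half of the connected sets, we may assume by symmetry that $X$ always comes first.

Choose $k$ edges $xx'$ between $X$ and $X'$ one at a time. After each choice, delete from $X$ and $X'$ the closed neighbourhoods of $x$, of $x'$, and of $y(x),y(x')$ for every $Y$. We get an induced matching. Let $T$ be its vertex set. In each $Y$ the vertices $y(x)$ with $x\in T$ are distinct, so they define a linear order on $T$.

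For $s<x$ in this order, fix an induced path $P(x,s)$ from $y(x)$ to $y(s)$ within the initial segment of $Y$ ending at $y(x)$. Only its first vertex is adjacent to $x$, and none of its vertices is adjacent to an element of $T$ after $x$. Let $P^-(x,s)$ be this path without its last two vertices; it may be empty. We use the notation of Lemma~\ref{lem:paths} with $Q=T$, and write $c_s=c(y(s))$. The last non-zero coordinate of $c_s$ is $s$, and that of $\sigma(P(x,s))$ is $x$. Writing $P=P(x,s)$, we have
\begin{align}
\Phi(P)+\Phi(P^-)&=\sigma(P)\wedge c_s &&\text{if $|V(P)|$ is even,}\label{eq:even}\\
\sigma(P)+\sigma(P^-)&=c_s &&\text{if $|V(P)|$ is odd.}\label{eq:odd}
\end{align}

The \emph{type} of $Y$ records the order on $T$, the vectors $c_s$, the parities of the paths $P(x,s)$, and the values of $\sigma$ and $\Phi$ on all paths $P(x,s)$ and $P^-(x,s)$. The number of types is bounded in terms of $k$. So we may keep $4k_1$ connected sets of the same type.

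Let $L_1$ consist of the last $k_1$ elements of $T\cap X$, let $L_2$ consist of their partners in the matching, and put $L=L_1\cup L_2$. By the pigeonhole principle there is a set $S\subseteq(T\cap X)\setminus L_1$ of size $2N$ such that, for each $x\in L$, neither the parity of $|V(P(x,s))|$ nor the restriction of $\sigma(P(x,s))$ to $L$ depends on $s\in S$. Call $x$ \emph{even} or \emph{odd} according to this parity, and denote the restriction by $r_x$. From now on we ignore the elements of $T$ outside $S\cup L$. The vectors $c_s$ with $s\in S$ vanish on $L$ and form a basis of $\F^S$. The last non-zero coordinate of $r_x$ is $x$.

\medskip
\noindent\textbf{Case 1: there is a set $L'$ of $N$ even elements.}
For each $(x,s)\in L'\times S$, use a separate connected set and eliminate either $P(x,s)$ or $P^-(x,s)$ in it. Consider the quotient on $S\cup L'$. By \eqref{eq:even}, changing the choice for $(x,s)$ adds $(r_x|_{L'})c_s\tr$ to its $L'\times S$ block. These $2N^2$ matrices are linearly independent, because the vectors $r_x|_{L'}$ and the vectors $c_s$ both form bases. So we get $2^{2N^2}$ distinct quotients on $3N$ vertices.

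\medskip
\noindent\textbf{Case 2: fewer than $N$ elements are even.}
Remove them and their partners from $L_1$, $L_2$ and $L$. At least $2N^2\ell$ pairs remain. For each $x\in L$ we will choose an element $s(x)\in S$ and a bit $\beta_x$. Take the path $P(x,s(x))$ if $\beta_x=1$, and $P^-(x,s(x))$ if $\beta_x=0$. In each of two connected sets reserved for $x$, eliminate all vertices of this path except the last. Keep one of the two last vertices, call it $z_x$, and delete the other.

The two contributions to the graph on $S\cup L$ cancel, since the connected sets have the same type. By Lemma~\ref{lem:paths} and \eqref{eq:odd}, the neighbourhood of $z_x$ is $r_x$ on $L$ and $\xi_x+\beta_xc_{s(x)}$ on $S$, where $\xi_x$ depends only on $x$ and $s(x)$. Let $R$ and $\Psi$ be the matrices with these rows, and let $\Pi=\Gamma_{LL}$. The matrix $R$ is lower triangular with unit diagonal, and it does not depend on our choices. The matrix on $L\cup\{z_x:x\in L\}$ is invertible, with
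\[
\begin{pmatrix}\Pi&R\tr\\ R&0\end{pmatrix}^{-1}
=\begin{pmatrix}0&R^{-1}\\ (R^{-1})\tr&\Lambda\end{pmatrix},
\qquad\text{where }\Lambda=(R^{-1})\tr\,\Pi\,R^{-1}.
\]
The set $S$ is independent and anticomplete to $L$. So eliminating $L$ and the vertices $z_x$ gives the quotient $\Psi\tr\Lambda\Psi$ on $S$.

Recall that $L_1$ precedes $L_2$. If $E_1,E_2$ are the corresponding diagonal blocks of $R^{-1}$, then $\Lambda_{L_1L_2}=E_1\tr\Pi_{L_1L_2}E_2$, which is invertible. Deleting $\ell$ rows and $\ell$ columns lowers the rank by at most $2\ell$. Hence $\Lambda_{L_1L_2}$ has $N^2$ invertible $\ell\times\ell$ submatrices with pairwise disjoint rows and columns. Split $S$ into sets $S_1,S_2$ of size $N$, and index these submatrices by the pairs $(s,s')\in S_1\times S_2$. Put $s(x)=s$ for the rows of the submatrix indexed by $(s,s')$, and $s(x)=s'$ for its columns. Assign the other elements of $L_1$ to $S_1$, and those of $L_2$ to $S_2$, arbitrarily.

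Now express the rows of $\Psi$ in the basis $(c_s)$. This changes $\Psi\tr\Lambda\Psi$ by a fixed invertible transformation. For $(s,s')\in S_1\times S_2$, the $(s,s')$ entry becomes
\[
f_{ss'}(\beta)=\sum_{x:\,s(x)=s}\ \sum_{x':\,s(x')=s'}\Lambda_{xx'}\beta_x\beta_{x'}+(\text{an affine function of }\beta).
\]
Let $f$ be the sum of a non-empty set of these $N^2$ functions. Then $f$ is an affine function plus a bilinear form of rank at least $\ell$ in $\beta|_{L_1}$ and $\beta|_{L_2}$. Choose $\beta$ uniformly at random. Averaging over $\beta|_{L_2}$ first gives $|\mathbb E(-1)^f|\leq2^{-\ell}$. By Fourier inversion, the vector $(f_{ss'})$ takes any given value with probability at least $2^{-N^2}(1-2^{N^2-\ell})>0$. So there are at least $2^{N^2}$ distinct quotients on $S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expander}]
Apply Lemma~\ref{lem:grow} with $m$ sufficiently large. Colour each pair $j<i$ according to which of $X_j,X_j'$ are covered by $Y_i$, and pass to a large monochromatic set of indices. If both are always covered, apply Lemma~\ref{lem:shared} to $X_j,X_j'$ for the smallest index $j$. Otherwise, after exchanging the sides if necessary, $Y_i$ is anticomplete to $X_j$ for all distinct $i,j$ in the set. Then Lemma~\ref{lem:private} applies, with the spare sets in $B$ as the $W_i$. In both cases $\Gamma$ is $N$-rich.
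\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We need two more results from the literature.

\begin{theorem}[Davies \cite{Dav}]\label{thm:davies}
For every graph $H$ there is $\gamma>0$ such that every graph in $\mathcal G_H$ on $n\geq2$ vertices has two disjoint sets of size at least $\gamma n$ which are complete or anticomplete to each other.
\end{theorem}

\begin{theorem}[Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST}]\label{thm:patch}
For every $k$ there is $c>0$ such that the following holds for all sufficiently large integers $d$. Every graph of average degree at least $d$ has an induced $C_4$-free subgraph of average degree at least $k$, or a subgraph with $d$ vertices and at least $cd^2$ edges.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
By the K\H{o}v\'ari--S\'os--Tur\'an theorem, the second outcome of Theorem~\ref{thm:patch} is impossible in a $K_{s,s}$-free graph when $d$ is large. So Lemma~\ref{lem:c4} gives an induced odd subdivision of $K_{N,N}$ with $N=|V(H)|$. It contains an induced odd subdivision of $H$.
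\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Take $N$ from Lemma~\ref{lem:notrich}, then $M$ and $\eps<1$ from Lemma~\ref{lem:expander}, and $\gamma$ from Theorem~\ref{thm:davies}. Put $r=\lceil8/\eps\rceil$ and choose $q$ with $2^q\geq Mr$. Let $\eta$ be sufficiently small in terms of these constants and $c$.

Let $G\in\mathcal G_H$ have $\nu$ vertices and at least $c\nu^2$ edges. By decreasing $\delta$ we may assume that $\nu$ is large. In the partition given by Theorem~\ref{thm:vc}, some pair has density at least $1-\eta$, since otherwise $G$ would have only $O(\eta\nu^2)$ edges. So there are disjoint sets $U,U'$ of the same size $a\geq\nu/(2K)$ with at most $2\eta a^2$ non-edges between them.

Apply Theorem~\ref{thm:davies} to $G[U]$, then to each of the two sets obtained, and so on for $q$ rounds. Do the same in $U'$. If we ever get a complete pair, its sets have size at least $\gamma^qa$ and we are done. Otherwise each of $U,U'$ contains $Mr$ pairwise anticomplete sets of size $w=\lceil\gamma^qa\rceil$. On each side, merge them into $M$ groups of $r$ sets, and put $n=\lfloor rw/2\rfloor$. Each vertex of a group has at most $w\leq\eps n/2$ neighbours in the groups on its own side.

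On each side, at most $4\eta a^2/(\eps n)\leq n$ vertices have more than $\eps n/2$ non-neighbours on the other side. Delete these vertices and trim each group to size $n$. Call the resulting parts $A_1,\dots,A_M$ and $B_1,\dots,B_M$, and call their unions $A$ and $B$. Let $\Gamma$ be obtained from $G[A\cup B]$ by complementing the edges between $A$ and $B$.

The graph $\Gamma$ satisfies the first two conditions of Lemma~\ref{lem:expander}. It differs from $G[A\cup B]$ by a matrix of rank two, so it is not $N$-rich by Lemma~\ref{lem:notrich}. Hence the third condition fails. This means that $G$ contains a complete bipartite graph with both sides of size at least $\eps n\geq\eps\gamma^q\nu/(2K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:c4}, there is $k$ such that every $C_4$-free graph of average degree at least $k$ has an $H$ pivot-minor. Take $c$ from Theorem~\ref{thm:patch} and $\delta$ from Theorem~\ref{thm:dense}. Let $C\geq1/\delta$ be a sufficiently large integer, and put $d=Cs$.

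Suppose that $G\in\mathcal G_H$ has average degree at least $d$. By Theorem~\ref{thm:patch}, some $d$ vertices induce at least $cd^2$ edges. This induced subgraph lies in $\mathcal G_H$. Since $\delta d\geq s$, it contains $K_{s,s}$ by Theorem~\ref{thm:dense}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} gives the correct dependence on $s$, but our constant grows very quickly with $H$ because of the repeated use of Ramsey's theorem and the pigeonhole principle. It would be interesting to know whether it can be taken polynomial in $|V(H)|$.

For bipartite host graphs, Theorem~\ref{thm:main} is a statement about binary matroids. It bounds the number of ones in a standard representation with no $s\times s$ all-ones submatrix. It is natural to ask for the corresponding bound over other finite fields. Sections~\ref{sec:sparse} and~\ref{sec:expanders} use the field only in Lemma~\ref{lem:shared} and in the definition of richness. However, complementing the edges between two sets has no direct analogue when the non-zero entries can vary.

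Finally, in the case of shared neighbourhoods we find many pivot-minors but no specific induced subgraph. Do the hypotheses of Lemma~\ref{lem:expander} always force an induced odd subdivision of $K_{N,N}$? This would be a two-sided version of the theorem of Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS} on induced subdivisions in sparse graphs with no large anticomplete pair.

\end{document}
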